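# Short proofs of the optimal metric distortion bounds for online candidate arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujii, Oh and Sakaue determined the optimal metric distortion of elections in which an incumbent faces a sequence of challengers. It is $\Theta(\sqrt T)$ for deterministic rules, $5$ for randomized rules against adaptive adversaries, and $3$ against oblivious adversaries. We give a short, self-contained proof. The hardest part, the lower bound $3$, becomes an induction on the number of voters that uses only the pigeonhole principle and a union bound. This induction replaces two separate earlier proofs, and it shows that random dictatorship is exactly optimal for every number of voters, even among rules that see full rankings. The three upper bounds follow from one inequality, and the other two lower bounds follow from one sequence of ballots.

## 1. Introduction

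### The model

A set $N$ of $n$ voters is placed in a pseudometric space. Candidates $c_1,\dots,c_T$ then arrive, one per round. Write $C_t=\{c_1,\dots,c_t\}$, and let $\operatorname{sc}(z)=\sum_{i\in N}d(i,z)$ be the social cost of a point $z$.

Each voter $i$ has a strict ranking $\succ_i$ of the candidates by distance, with ties broken by the adversary. We write $a\succeq_i b$ if $a\succ_i b$ or $a=b$. Distances and preferences never change once they are fixed.

The first winner is $x_1=c_1$. In round $t\ge2$, the *objectors* are the voters who prefer the incumbent $x_{t-1}$ to the challenger $c_t$. The rule learns the set of objectors and selects $x_t\in\{x_{t-1},c_t\}$.

An *oblivious* adversary fixes the instance in advance. An *adaptive* adversary sees $x_1,\dots,x_{t-1}$ before placing $c_t$. The distortion in round $t$ is
$$\mathbb E[\operatorname{sc}(x_t)]\ \big/\ \mathbb E\big[\min\nolimits_{y\in C_t}\operatorname{sc}(y)\big],$$
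where $0/0=1$ and $a/0=\infty$ for $a>0$. The distortion of a rule is the supremum over adversaries and rounds.

The upper bounds below do not use knowledge of $T$, and the lower bounds hold even if the rule knows $T$. An instance that ends early can be padded with copies of its last candidate.

Two rules attain the optimal bounds.

- The *threshold rule* selects $c_t$ if and only if there are at most $\alpha_t n$ objectors.
- *Persistent random dictatorship* draws one uniformly random voter at the start and follows her in every round.

**Theorem 1** (main theorem of Fujii, Oh and Sakaue [FOS]).

- **(a)** The threshold rule with $\alpha_t=1/(4\sqrt t)$ has distortion at most $12\sqrt t-3$ in round $t$. Every deterministic rule has distortion at least $2\sqrt T-1$ on some instance with $T$ rounds.
- **(b)** Against adaptive adversaries, persistent random dictatorship has distortion at most $5$, and no rule has distortion below $5$.
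- **(c)** Against oblivious adversaries with $n$ voters, persistent random dictatorship has distortion at most $3-2/n$, and no rule does better. In particular, the optimal constant is $3$.

The same paper treats two variants. With *full information*, the rule sees all the rankings of $C_t$. With *recall*, called the full candidate model in [FOS], it may select any $x_t\in C_t$. Allowing both gives the classical static problem. We also prove the optimal bounds for these variants.

**Theorem 2** (variants).

- **(i)** With full information, the optimal distortion against oblivious adversaries is $3-2/n$ for every $n$.
- **(ii)** With full information, the optimal deterministic distortion is $2+\sqrt5$.
- **(iii)** All the lower bounds of Theorem 1 hold with recall.

As in [FOS], parts (i) and (ii) place the optimal adaptive distortion with full information in $[3,2+\sqrt5]$. We do not close that gap.

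### Previous work

The static bound $3-2/n$ for random dictatorship is due to Anshelevich and Postl [AP]. The static bound $2+\sqrt5$ for the weighted uncovered set is due to Munagala and Wang [MW]. Ghasemi, Seddighin and Seddighin [GSS] obtained both bounds online with full information, independently of [FOS], and proved a deterministic lower bound of $\sqrt{13}$.

The other results above are from [FOS], with two qualifications. That paper states the lower bound in Theorem 1(a) as $\Omega(\sqrt T)$. In Theorem 2(i), it obtains only the limiting constant $3$. To my knowledge, it contains the only previous proofs of the tight lower bounds.

### What is new

**The oblivious lower bound (Section 2).** This is the main contribution. There are two proofs of the bound $3$ in [FOS].

- The proof for the basic model (their Theorem 3.13) combines two families of metrics, an exponentially biased random instance, and a drift analysis of an exponential potential.
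- The proof for full information (their Theorem 4.7) uses a binary tree with random pointers, a product space of voters, two kinds of errors, and a two-parameter nonlinear recurrence.

One short induction replaces both, and gives the new exact value in Theorem 2(i). From their tree construction I keep one operation: inserting a block of candidates immediately below a marked candidate.

**The upper bounds (Section 3).** All three follow from inequality (1). The bound $5$ takes a few lines, because the average distance between voters does not depend on the dictator. The threshold rule keeps its exact guarantee, and its analysis no longer needs Kempe's path theorem [K], which rests on LP duality and flows.

**The other two lower bounds (Section 4).** Here I streamline the constructions of [FOS]. One sequence of ballots proves both bounds, with or without recall. Explicit coordinates and the use of identical copies of a candidate remove most of the case checking.

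Sections 2–4 prove Theorem 1 completely. The appendices are needed only for the variants. No outside result is used in any proof.

## 2. The oblivious lower bound

The core of the proof is a statement about rankings alone.

**Lemma 3.** For every $n\ge1$ and $\varepsilon>0$ there is a $T$ with the following property. For every randomized full-information rule for $n$ voters and $T$ rounds, there are rankings of $C_T$ and a candidate $y$ such that, with probability at least $1-\varepsilon$, at most one voter has $x_T\succeq y$.

*Proof.* We use induction on $n$. For $n=1$ there is nothing to prove.

Let $n\ge2$. Fix an integer $K\ge2/\varepsilon$, and let $T'$ be the number of rounds that works for $n-1$ voters and error $1/K^2$. The candidates arrive in $K$ consecutive blocks $B_1,\dots,B_K$ of length $T'$. Each block $B_j$ will have a marked candidate $y_j$. Call voters $1,\dots,n-1$ the *old voters*.

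- Voter $n$ always prefers newer candidates.
- Each old voter inserts the whole block $B_{j+1}$ immediately below $y_j$.

Consequently:

$(*)$ In each old voter's final ranking, the candidates of $B_{j+1}\cup\dots\cup B_K$ form an interval immediately below $y_j$.

It remains to choose, for $j=1,\dots,K$ in turn, the mark $y_j$ and the old voters' rankings within $B_j$. Once the earlier blocks are fixed, the given rule acts on $B_j$ as a randomized rule for $n-1$ voters, since these internal rankings determine all of its remaining input. Formally, simulate it from round $1$, and report the first candidate of $B_j$ for as long as its winner lies in an earlier block.

By induction, we can choose the internal rankings and $y_j$ so that the following event has probability at most $1/K^2$:

$F_j$: the winner at the end of block $j$ lies in $B_j$, and at least two old voters rank it at or above $y_j$.

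The rule is online, so later choices do not change this probability.

When all the blocks are fixed, choose $j$ with $\Pr[x_T\in B_j]\le1/K$, and put $y=y_j$. With probability at least $1-1/K-K/K^2\ge1-\varepsilon$, none of $F_1,\dots,F_K$ occurs and $x_T$ lies in a block $B_\ell$ with $\ell\ne j$. There are two cases.

- If $\ell>j$, every old voter prefers $y$ to $x_T$, by $(*)$. Only voter $n$ can have $x_T\succeq y$.
- If $\ell<j$, voter $n$ prefers $y$ to $x_T$. By $(*)$, an old voter with $x_T\succeq y$ also has $x_T\succeq y_\ell$. A discarded candidate never returns, so $x_T$ was the winner at the end of block $\ell$. Since $F_\ell$ does not occur, there is at most one such voter. ∎

**Proof of the lower bounds in Theorems 1(c) and 2(i).** Take the rankings and the candidate $y$ from Lemma 3. Use the standard *1–3 metric around $y$* (see [CR, FOS]):
$$d(i,c)=\begin{cases}1&\text{if }c\succeq_i y,\\ 3&\text{otherwise.}\end{cases}$$
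Distinct voters are at distance $2$, and so are distinct candidates. Every triangle has a side of length $2$, so the only possible violation of the triangle inequality, sides $1,1,3$, does not occur.

This metric is consistent with the rankings and does not depend on the rule's coins. We have $\operatorname{sc}(y)=n$, while $\operatorname{sc}(x_T)\ge3n-2$ with probability at least $1-\varepsilon$. The distortion is therefore at least $(1-\varepsilon)(3-2/n)$. Let $\varepsilon\to0$. A rule in the basic model is a special case of a full-information rule, so both bounds follow. ∎

## 3. The upper bounds

If $a\succeq_j b$, then for every voter $i$ the triangle inequality gives
$$d(i,a)\ \le\ d(i,j)+d(j,b)\ \le\ d(i,b)+2d(i,j).\tag{1}$$

### Persistent random dictatorship

Let $W=\frac1n\sum_{i,j\in N}d(i,j)$. The voters are placed before the dictator is drawn, so $W$ does not depend on her identity. For every point $y$,
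$$W\le\frac1n\sum_{i\ne j}\big(d(i,y)+d(j,y)\big)=\Big(2-\frac2n\Big)\operatorname{sc}(y).$$

Let $j$ be the dictator and let $y$ be optimal in $C_t$. The winner $x_t$ is her favorite in $C_t$, so (1) applies with $a=x_t$ and $b=y$. Sum over $i$ and take expectations. Against any adaptive adversary, the outer inequality gives
$$\mathbb E\operatorname{sc}(x_t)\le\mathbb E\operatorname{sc}(y)+2W\le5\,\mathbb E\operatorname{sc}(y).$$
Against an oblivious adversary, $y$ does not depend on $j$, and the first inequality gives
$$\mathbb E\operatorname{sc}(x_t)\le W+\operatorname{sc}(y)\le(3-2/n)\operatorname{sc}(y).$$
This proves the upper bounds in Theorems 1(b), 1(c) and 2(i). ∎

### The threshold rule

The next lemma replaces Kempe's path theorem. Its case $q=1/2$ is a known fact about majorities; see, for example, [AAZ].

**Lemma 4.** Let $0<q\le1/2$. If at least $qn$ voters have $a\succeq b$, then for every point $y$,
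$$\operatorname{sc}(a)\le\operatorname{sc}(b)+(2/q-2)\operatorname{sc}(y).$$

*Proof.* Let $P$ be the set of these voters, and let $j\in P$ be closest to $y$. For $i\in P$, the difference $d(i,a)-d(i,b)$ is at most $0$. For $i\notin P$, it is at most $2d(i,y)+2d(j,y)$ by (1). Since $n-|P|\le(1/q-1)|P|$ and $2\le 2/q-2$,
$$\operatorname{sc}(a)-\operatorname{sc}(b)\le2\sum_{i\notin P}d(i,y)+\Big(\frac2q-2\Big)\sum_{i\in P}d(i,y)\le\Big(\frac2q-2\Big)\operatorname{sc}(y).\qquad∎$$

Take any nonincreasing thresholds in $(0,1/4]$. Fix $t\ge2$ and $y=c_s$ with $s\le t$, and put $A=\sum_{r=2}^t\alpha_r$. At least $\alpha_tn$ voters have $x_s\succeq y$, whether $y$ was selected or rejected. By Lemma 4,
$$\operatorname{sc}(x_s)\le(2/\alpha_t-1)\operatorname{sc}(y).$$

In round $r$, all but at most $\alpha_rn$ voters have $x_r\succeq x_{r-1}$. As in [FOS], group rounds $s+1,\dots,t$ into intervals. Close an interval as soon as its thresholds sum to at least $1/4$. This gives at most $4A+1$ intervals, each with sum at most $1/2$.

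By a union bound and transitivity, at least half the voters rank the winner after an interval at or above the winner before it. By Lemma 4, each interval adds at most $2\operatorname{sc}(y)$ to the cost. Hence
$$\operatorname{sc}(x_t)\le(2/\alpha_t+8A+1)\operatorname{sc}(y),$$
which is exactly the general bound of [FOS, Theorem 3.3]. For $\alpha_r=1/(4\sqrt r)$ we have $A\le(\sqrt t-1)/2$, so the factor is at most $12\sqrt t-3$. ∎

## 4. The adaptive and deterministic lower bounds

In this section the rule may use recall. Let $n\ge2$, and index the voters by the integers modulo $n$.

**The ballots.** Make each challenger $c_t$ a child of the incumbent $x_{t-1}$. The candidates then form a tree rooted at $c_1$. Let $h(c)$ be the depth of $c$. The adversary follows one script:

> In round $t$, the only objector is voter $h(x_{t-1}) \bmod n$.

A placement can follow the script if each challenger, compared with its parent, is no closer to the intended objector and no farther from anyone else. Indeed, the objector can rank the challenger last among equidistant candidates, and everyone else can rank it first among them.

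The rule's choices have the same distribution under all such placements. For $2\le k\le T$, let $p_k$ be the probability that $x_T$ lies in the subtree rooted at $c_k$. Counting ancestors gives $\mathbb E\,h(x_T)=\sum_kp_k$.

**Coordinates.** Work in $\mathbb R^n$ with the maximum norm. Let $e_i$ be the unit vectors and $\mathbf 1$ the all-ones vector, and put voter $i$ at $2(\mathbf 1-e_i)$. Suppose that the coordinates of a point $v$ are at least $1$ and differ pairwise by at most $2$. Then $|v_j-2|\le v_i$ for all $j$, so $d(i,v)=v_i$. The next two placements use only such points.

**The drift.** Put $c_1$ at $\mathbf 1$. Obtain each challenger from its parent by adding $2$ to the objector's coordinate. This follows the script. Along any branch the coordinates are raised in cyclic order, so they differ by at most $2$. We have $\operatorname{sc}(c)=n+2h(c)$, so the distortion in round $T$ is
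$$1+\frac2n\sum_{k=2}^Tp_k.\tag{2}$$

**The trap in round $k$.** Put $c_k$ and all its descendants at $\mathbf 1+2e_i$, where $i$ is the objector in round $k$. Put every other candidate $c$ at $5\cdot\mathbf 1-2e_{h(c)}$. An adaptive adversary can do this, and it follows the script:

- Outside the subtree of $c_k$, passing from parent to child raises the objector's coordinate and raises no other.
- In round $k$, the objector's coordinate stays at $3$ and the others drop.
- Inside the subtree, parent and child coincide.

Candidates in the subtree cost $n+2$, and all others cost $5n-2$. So the distortion in round $T$ is at least
$$(1-p_k)\,\frac{5n-2}{n+2}.\tag{3}$$

**Proof of the lower bound in Theorem 1(b).** Suppose the rule has adaptive distortion $D<\infty$. By (2), some $k$ has $p_k\le nD/(2T-2)$. Use this $k$ in (3) and let $T\to\infty$ to get $D\ge(5n-2)/(n+2)$. Now let $n\to\infty$. ∎

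**Proof of the lower bound in Theorem 1(a).** Let $T\ge2$ and $n=\lceil\sqrt T\rceil$. For a deterministic rule, the run is known in advance and each $p_k$ is $0$ or $1$. If they all equal $1$, then (2) is $1+2(T-1)/n\ge2\sqrt T-1$.

Otherwise take $k$ with $p_k=0$, and let $i$ be the objector in round $k$. On the real line, put voter $i$ at $1$. Put the other voters and the subtree of $c_k$ at $0$, and the remaining candidates at $2$. This follows the script: in round $k$ voter $i$ is equidistant and the others are closer to the challenger, and in every other round parent and child coincide. Here $\operatorname{sc}(c_k)=1$ and $\operatorname{sc}(x_T)=2n-1\ge2\sqrt T-1$. ∎

This completes the proof of Theorem 1. It also completes Theorem 2(i) and the deterministic and adaptive cases of Theorem 2(iii).

## Appendix A. Deterministic rules with full information

We prove Theorem 2(ii). Let $\varphi=(\sqrt5-1)/2$, so that $1-\varphi=\varphi^2$ and
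$$1+\frac2\varphi=\frac{1+\varphi}{1-\varphi}=2+\sqrt5.$$

### Lower bound

The profile is essentially that of [FOS]. The metrics we already have make their metric realization lemma unnecessary.

Take the drift with $L\ge2$ voters and $T=L^2+1$ rounds, along the run in which every challenger is selected. Break ties in favor of newer candidates. Then $c_1=\mathbf 1$ and $c_T=(2L+1)\mathbf 1$, and exactly one of the $L$ voters prefers $c_{t-1}$ to $c_t$.

Replicate these voters equally so that they form a rational fraction $\theta\in(0,1)$ of the electorate. The remaining, *extra* voters always prefer newer candidates. Run the rule on this profile.

Suppose it selects every challenger. Keep the drift metric, whose diameter is at most $2L+1$, and put the extra voters at a new point at distance $L+1$ from all other points. Then
$$\frac{\operatorname{sc}(x_T)}{\operatorname{sc}(c_1)}=\frac{\theta(2L+1)+(1-\theta)(L+1)}{\theta+(1-\theta)(L+1)}.$$

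Otherwise, let $c_t$ be the first rejected challenger, so that $x_t=c_{t-1}$. On $C_t$ and the replicated voters, use the 1–3 metric around $c_t$. Put the extra voters at $c_t$, which is consistent with their rankings. Then
$$\frac{\operatorname{sc}(x_t)}{\operatorname{sc}(c_t)}=\frac{\theta(3-2/L)+2(1-\theta)}{\theta}.$$

As $L\to\infty$, the two ratios tend to $(1+\theta)/(1-\theta)$ and $1+2/\theta$. Both tend to $2+\sqrt5$ as $\theta\to\varphi$. ∎

### Upper bound

The rule is that of [FOS, GSS]. We include a direct proof of the inequality of [MW] on which it rests.

Call $x$ *safe in $C$* if every $y\in C$ has a *witness* $z\in C$ such that at least $(1-\varphi)n$ voters have $x\succeq z$ and at least $\varphi n$ voters have $z\succeq y$. The rule keeps the incumbent if it is safe in $C_t$, and otherwise switches.

*The winner is always safe.* This holds in round $1$. Suppose that $x$ is safe in $C_{t-1}$ but not in $C_t$, so that $c_t$ has no witness. For each earlier witness $z$, fewer than $\varphi n$ voters then have $z\succeq c_t$, so more than $(1-\varphi)n$ have $c_t\succ z$. Thus $c_t$ can use all the witnesses of $x$, together with $z=c_t$ for $y=c_t$. So $c_t$ is safe in $C_t$.

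*A safe candidate has low cost.* Fix $y$ and its witness $z$. Put
$$P=\{i:z\succeq_iy\},\quad Q=\{i:x\succeq_iz\},\quad a=\min\{d(z,y),d(x,y)\},\quad b=d(x,y)-a.$$
If $u\succeq_iv$, then $d(u,y)\le d(i,v)+d(i,y)\le d(v,y)+2d(i,y)$. Hence $2d(i,y)$ is at least $a$ on $P$ and at least $b$ on $Q$. It is at least $a+b$ on $P\cap Q$, where $x\succeq_iy$. Summing gives
$$2\operatorname{sc}(y)\ge a|P|+b|Q|\ge\varphi n(a+\varphi b).$$
On the other hand, $d(i,x)-d(i,y)\le a+b$ for every voter. On $Q$ this difference is also at most $d(z,y)$, and hence at most $a$. Therefore
$$\operatorname{sc}(x)-\operatorname{sc}(y)\le na+(n-|Q|)b\le n(a+\varphi b)\le(2/\varphi)\operatorname{sc}(y).\qquad∎$$

## Appendix B. Oblivious adversaries with recall

Lemma 3 uses the fact that discarded candidates never return, so the last case of Theorem 2(iii) needs its own argument. We use two observations and a family of instances from [FOS]. A lexicographic descent replaces their random instance and exponential potential.

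Fix $n\ge2$ and a rule with recall that has oblivious distortion $D<\infty$ for $n$ voters. Fix $\varepsilon>0$ and $T\ge2(1+1/\varepsilon)^n+1$. Draw all of the rule's coins in advance. Call a round a *reset* if it has no objector, and count round $1$ as a reset.

**Observation 1.** *On any fixed instance, almost surely, if round $s$ is a reset, then no winner from round $s$ onward is older than $c_s$.*

Otherwise there are $s\le t$ such that, with positive probability, $s$ is a reset and $t$ is the first round from $s$ onward with an older winner. On the line, move the voters and $c_s,\dots,c_T$ to $0$, and the older candidates to $1$. Keep the rankings within each of the two groups of candidates.

On this event the ballots through round $t$ are unchanged, because only round $s$ compares the two groups. The rule then has positive expected cost in round $t$ while the optimum is $0$, a contradiction.

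**Observation 2.** *After any fixed prefix of arrivals, let $X_i$ indicate that the rule would not select the next challenger if $i$ were its only objector. Then $\mathbb E X_i\le(D-1)/(2n-2)$.*

On the line, put the earlier candidates at $2$, keeping their rankings. Put voter $i$ at $1$ and let her rank the challenger last. Put the challenger and the other voters at $0$. The distortion is $1+(2n-2)\mathbb EX_i$, which is at most $D$.

**The instances.** Give each candidate $c$ a *type* $S(c)\subseteq N$, with $S(c_1)=N$. The candidate is at distance $1$ from the voters in $S(c)$ and at distance $3$ from the other voters. All other distances are $2$, as in Section 2, and ties favor newer candidates. Thus $\operatorname{sc}(c)=3n-2|S(c)|$, and the objectors in round $t$ are $S(x_{t-1})\setminus S(c_t)$.

For a fixed prefix, let $x$ be its last winner. Let $M$ be the largest size of a type that arrived in or after the latest reset. By Observation 1, $|S(x)|\le M$ almost surely. Put $m_k=\Pr[M\ge k]$. For $S\subseteq N$, let $R_S$ be the event that $|S(x)|>|S|$ and the rule would select a next challenger of type $S$.

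**The descent.** Start with the prefix $c_1$. While some $S$ has $\Pr[R_S]\ge\varepsilon$, append two candidates of type $S$.

The new value of $M$ is always at most $\max\{M,|S|\}$. On $R_S$ it equals $|S|$, because the second copy causes a reset. So no $m_k$ with $k>|S|$ increases, and $m_{|S|+1}$ drops by at least $\varepsilon$. The vector
$$\big(\lfloor m_n/\varepsilon\rfloor,\dots,\lfloor m_1/\varepsilon\rfloor\big)$$
therefore decreases lexicographically. It has at most $(1+1/\varepsilon)^n$ possible values. Hence, before round $T$, we reach a prefix with $\Pr[R_S]<\varepsilon$ for every $S$.

At this prefix, each $i\in S(x)$ with $X_i=0$ makes $R_S$ occur for $S=S(x)\setminus\{i\}$, and distinct voters give distinct sets. So $|S(x)|\le\sum_iX_i+\sum_S\mathbf 1_{R_S}$. Since $\operatorname{sc}(c_1)=n$, the distortion guarantee and Observation 2 give
$$\frac{n(3-D)}2\le\mathbb E|S(x)|\le\frac{n(D-1)}{2n-2}+2^n\varepsilon.$$
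Letting $\varepsilon\to0$ yields $(n-1)(3-D)\le D-1$, that is, $D\ge3-2/n$. ∎
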